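\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iv}[1]{[\![\,#1\,]\!]}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The M\"obius function of sums of permutations]{A short proof of the
formulas for the M\"obius function of decomposable and separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burstein, Jel\'inek, Jel\'inkov\'a and Steingr\'imsson found two recurrences
for the M\"obius function $\mu(\sigma,\pi)$ of the pattern poset when $\pi$ is
a direct sum. They deduced that $\mu(\sigma,\pi)$ is a signed count of normal
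embeddings when $\pi$ is separable. We give a short, self-contained proof of
all three statements. It rests on one observation: the places at which $\sigma$
can be cut into a prefix contained in $\alpha$ and a suffix contained in
$\beta$ are consecutive. No chains, involutions or topology are used. The same
argument proves the formula of McNamara and Sagan for generalized subword order.
\end{abstract}

\maketitle

\section{Introduction}

A permutation $\pi$ \emph{contains} a permutation $\sigma$, written
$\sigma\le\pi$, if some subsequence of $\pi$ is order-isomorphic to $\sigma$.
Such a subsequence is an \emph{occurrence} of $\sigma$. For instance, $352$ is
an occurrence of $231$ in $31524$. Containment is a partial order, and
Wilf~\cite{wilf} asked for its M\"obius function~$\mu$.

Sagan and Vatter~\cite{sv} answered the question for layered permutations. Their
answer is a signed count of \emph{normal embeddings}, a notion that goes back to
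Bj\"orner's work on subword order~\cite{bjorner}. Burstein, Jel\'inek,
Jel\'inkov\'a and Steingr\'imsson~\cite{bjjs} then proved two recurrences that
apply whenever $\pi$ is a direct sum. From these they obtained a normal
embedding formula for all separable permutations (see also the extended
abstract~\cite{jjs}). Most of the work in~\cite{bjjs} goes into the recurrences.
They are proved separately, starting from Philip Hall's theorem, by means of
three sign-reversing involutions on chains and a study of the chains that
survive.

McNamara and Steingr\'imsson~\cite[Proposition~8.1]{mst} merged the recurrences
into one formula, but their proof takes the recurrences as input. Their model
was the formula for generalized subword order that McNamara and Sagan~\cite{msa}
had proved by discrete Morse theory. Formulas for arbitrary intervals were given
by Smith~\cite{smith} and by Jel\'inek, Kantor, Kyn\v{c}l and
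Tancer~\cite{jkkt}. These contain a correction term that involves
$\mu(\sigma,\lambda)$ for all $\lambda$ with $\sigma\le\lambda<\pi$.

In this paper we prove the formula of McNamara and Steingr\'imsson directly, and
read off from it both recurrences and the normal embedding formula, in their
full generality. We collect the values $\mu(\tau,\pi)$ into a formal sum
$M(\pi)=\sum_\tau\mu(\tau,\pi)\,\tau$, and we treat the direct sum as a
multiplication. The formula then says that $M(\pi)$ is a product with one factor
for each block of~$\pi$. One counting identity, Lemma~\ref{lem-cut}, proves this
and replaces the whole analysis of chains.

Two ingredients of the method are known. Testing a candidate for $\mu$ against
the zeta function is standard, and is done for permutations
in~\cite{zeros,jkkt}. Doing so with noncommutative generating functions is the
approach of Bj\"orner and Reutenauer~\cite{br} to subword order, and of
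Bj\"orner and Sagan~\cite{bs} to compositions, that is, to layered permutations.
The proof in~\cite{bs} fixes the lower word and factors an infinite series over
its letters. It uses the fact that a letter of the upper word receives at most
one letter of the lower word. For blocks of permutations this fails, since both
blocks of $12$ fit into the single block $231$. Our contribution is
Lemma~\ref{lem-cut}, which needs no such restriction, and the proofs built on it.

Section~\ref{sec-defs} fixes the notation. Section~\ref{sec-main} proves the
product formula and the recurrences, and Section~\ref{sec-sep} proves the normal
embedding formula. Section~\ref{sec-last} discusses words and ends with a
question.

\section{Definitions and Preliminaries}\label{sec-defs}

We write $\iv{A}$ for $1$ if the statement $A$ holds and for $0$ if it does not.
The permutations of length $0$ and $1$ are denoted by $\eps$ and $\one$, and both
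belong to our poset. The M\"obius function is the inverse of the zeta function
\cite[Chapter~3]{ec1}. Thus $\mu(\tau,\pi)=0$ unless $\tau\le\pi$, and
\begin{equation}\label{eq-mob}
\sum_{\tau}\iv{\sigma\le\tau}\,\mu(\tau,\pi)=\iv{\sigma=\pi}.
\end{equation}
Every nonempty permutation contains $\one$, so $\mu(\eps,\one)=-1$ and
$\mu(\eps,\pi)=0$ for $\pi>\one$.

The \emph{direct sum} $\alpha\oplus\beta$ consists of a copy of $\alpha$ followed
by a copy of $\beta$ on larger values. In the \emph{skew sum}
$\alpha\ominus\beta$ the copy of $\beta$ has the smaller values instead. A direct
sum of two nonempty permutations is \emph{decomposable}, and all other nonempty
permutations are \emph{indecomposable}. Each permutation can be written in
exactly one way as $\sigma=\sigma_1\oplus\dots\oplus\sigma_m$ with $m\ge0$ and
all $\sigma_i$ indecomposable. The $\sigma_i$ are its \emph{blocks}, and
\emph{skew blocks} are defined likewise. For $0\le i\le m$ put
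\[
\sigma_{\le i}=\sigma_1\oplus\dots\oplus\sigma_i,\qquad
\sigma_{>i}=\sigma_{i+1}\oplus\dots\oplus\sigma_m,
\]
where an empty direct sum is $\eps$. The only ways to write $\sigma$ as a direct
sum of two permutations are $\sigma=\sigma_{\le i}\oplus\sigma_{>i}$. An
occurrence of $\sigma$ in $\alpha\oplus\beta$ is the direct sum of its part in
$\alpha$ and its part in $\beta$, so
\begin{equation}\label{eq-cut}
\sigma\le\alpha\oplus\beta
\quad\Longleftrightarrow\quad
\sigma_{\le i}\le\alpha\ \text{ and }\ \sigma_{>i}\le\beta\ \text{ for some }i.
\end{equation}

Let $R$ be the ring of finite formal integer combinations of permutations, in
which the product of two permutations is their direct sum. Its identity element
is~$\eps$. For a permutation $\pi$, set
\[
M(\pi)=\sum_{\tau\le\pi}\mu(\tau,\pi)\,\tau\in R .
\]
For example, $M(\eps)=\eps$ and $M(\one)=\one-\eps$. For a permutation $\sigma$,
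let $\zeta_\sigma\colon R\to\mathbb Z$ be the linear map with
$\zeta_\sigma(\tau)=\iv{\sigma\le\tau}$ for every permutation $\tau$.
Then~\eqref{eq-mob} reads
\begin{equation}\label{eq-dual}
\zeta_\sigma(M(\pi))=\iv{\sigma=\pi}.
\end{equation}
An element $x\in R$ is determined by the numbers $\zeta_\sigma(x)$. Indeed, if
$x\ne0$ and $\sigma$ is maximal among the permutations that appear in $x$, then
$\zeta_\sigma(x)$ is the coefficient of $\sigma$, which is nonzero.

\section{The Main Results}\label{sec-main}

The next two statements are Propositions~1 and~2 of~\cite{bjjs}. In both,
$\sigma$ has blocks $\sigma_1,\dots,\sigma_m$ with $m\ge1$, the permutation $\pi$
has blocks $\pi_1,\dots,\pi_n$ with $n\ge2$, and $k$ is maximal subject to
$\pi_1=\dots=\pi_k$.

\begin{proposition}[First Recurrence]\label{pro-first}
Assume $\pi_1=\one$, and let $\ell\ge0$ be the number of leading blocks of
$\sigma$ that equal $\one$. Then
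\[
\mu(\sigma,\pi)=
\begin{cases}
0&\text{if }\ell<k-1,\\
-\mu(\sigma_{>k-1},\pi_{>k})&\text{if }\ell=k-1,\\
\mu(\sigma_{>k},\pi_{>k})-\mu(\sigma_{>k-1},\pi_{>k})&\text{if }\ell>k-1.
\end{cases}
\]
\end{proposition}

\begin{proposition}[Second Recurrence]\label{pro-second}
Assume $\pi_1>\one$. Then
\[
\mu(\sigma,\pi)=\sum_{i=1}^m\sum_{j=1}^k
\mu(\sigma_{\le i},\pi_1)\,\mu(\sigma_{>i},\pi_{>j}).
\]
\end{proposition}

Both follow from a factorization in $R$. Written out coefficient by coefficient,
it is the formula of~\cite[Proposition~8.1]{mst}.

\begin{proposition}[Product Formula]\label{pro-product}
Let $\pi$ have blocks $\pi_1,\dots,\pi_n$. Put $\delta_1=0$, and
$\delta_j=\iv{\pi_j=\pi_{j-1}}$ for $j>1$. Then
\[
M(\pi)=\bigl(M(\pi_1)+\delta_1\eps\bigr)\bigl(M(\pi_2)+\delta_2\eps\bigr)
\cdots\bigl(M(\pi_n)+\delta_n\eps\bigr).
\]
\end{proposition}

For instance, $2143$ has two blocks equal to $21$, and $M(21)=21-\one$. Hence
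\begin{equation}\label{eq-example}
M(2143)=(21-\one)(21-\one+\eps)=2143-213+21-132+12-\one,
\end{equation}
which displays all the values $\mu(\sigma,2143)$ at once.

\subsection{Proof of the product formula}

We first turn the words ``for some $i$'' in~\eqref{eq-cut} into a bilinear
identity.

\begin{lemma}\label{lem-cut}
If $\sigma$ has $m\ge0$ blocks, then for all $x,y\in R$,
\[
\zeta_\sigma(xy)=\sum_{i=0}^m\zeta_{\sigma_{\le i}}(x)\,\zeta_{\sigma_{>i}}(y)
-\sum_{i=1}^m\zeta_{\sigma_{\le i}}(x)\,\zeta_{\sigma_{>i-1}}(y).
\]
\end{lemma}

\begin{proof}
Both sides are bilinear, so we may assume that $x$ and $y$ are permutations. Call
$i\in\{0,\dots,m\}$ \emph{good} if $\sigma_{\le i}\le x$ and $\sigma_{>i}\le y$.
The first condition is preserved when $i$ decreases, and the second when $i$
increases. Hence the good indices are consecutive, and the second sum counts the
$i$ for which both $i-1$ and $i$ are good. The first sum counts the good indices.
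The difference is therefore $1$ if a good index exists and $0$ otherwise.
By~\eqref{eq-cut}, this is $\zeta_\sigma(xy)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-product}]
There is nothing to prove for $n\le1$. Let $n\ge2$ and $\alpha=\pi_{\le n-1}$.
For any $\sigma$, with $m\ge0$ blocks, Lemma~\ref{lem-cut} and~\eqref{eq-dual}
give
\[
\zeta_\sigma\bigl(M(\alpha)M(\pi_n)\bigr)
=\sum_{i=0}^m\iv{\sigma_{\le i}=\alpha}\iv{\sigma_{>i}=\pi_n}
-\sum_{i=1}^m\iv{\sigma_{\le i}=\alpha}\iv{\sigma_{>i-1}=\pi_n}.
\]
The first sum is $\iv{\sigma=\pi}$. Since $\pi_n$ is a single block, only $i=m$
can contribute to the second sum. It does so exactly when $\sigma=\alpha$ and the
last block of $\alpha$ is $\pi_n$, so the second sum is
$\delta_n\iv{\sigma=\alpha}$. By~\eqref{eq-dual}, the right-hand side thus equals
$\zeta_\sigma\bigl(M(\pi)-\delta_nM(\alpha)\bigr)$. As $\sigma$ was arbitrary,
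$M(\alpha)M(\pi_n)=M(\pi)-\delta_nM(\alpha)$, that is,
\[
M(\pi)=M(\alpha)\bigl(M(\pi_n)+\delta_n\eps\bigr).
\]
Induction on $n$ finishes the proof.
\end{proof}

\subsection{Proof of the two recurrences}

Put $x=M(\pi_1)$. Either $k=n$ or $\pi_{k+1}\ne\pi_k$, so the product formula,
applied to $\pi_{>j}$ and to $\pi_{>k}$, gives
\begin{equation}\label{eq-run}
M(\pi_{>j})=x\,(x+\eps)^{k-j-1}M(\pi_{>k})\qquad(0\le j<k).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro-first}]
Here $x=\one-\eps$, and~\eqref{eq-run} with $j=0$ becomes
\[
M(\pi)=\one^{k}M(\pi_{>k})-\one^{k-1}M(\pi_{>k}).
\]
The coefficient of $\sigma$ in $\one^{r}M(\pi_{>k})$ is
$\mu(\sigma_{>r},\pi_{>k})$ if $r\le\ell$, and $0$ otherwise. Taking $r=k$ and
$r=k-1$ yields the three cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-second}]
For $1\le j<k$ we have $x(x+\eps)^{k-j-1}=(x+\eps)^{k-j}-(x+\eps)^{k-j-1}$.
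By~\eqref{eq-run}, the sum $\sum_{j=1}^kM(\pi_{>j})$ therefore telescopes to
$(x+\eps)^{k-1}M(\pi_{>k})$. Now~\eqref{eq-run} with $j=0$ becomes
\[
M(\pi)=M(\pi_1)\sum_{j=1}^kM(\pi_{>j}).
\]
The coefficient of $\sigma$ on the right is
$\sum_{i=0}^m\sum_{j=1}^k\mu(\sigma_{\le i},\pi_1)\mu(\sigma_{>i},\pi_{>j})$.
The terms with $i=0$ vanish because $\mu(\eps,\pi_1)=0$.
\end{proof}

\section{The M\"obius function of separable permutations}\label{sec-sep}

The \emph{separable} permutations are $\eps$ and those built from copies of
$\one$ with the operations $\oplus$ and $\ominus$. For them the product formula
can be applied repeatedly until only single letters remain, and the normal
embeddings are the terms of the expansion. We begin by recalling the definitions
of~\cite[Section~4]{bjjs}.

The \emph{reduced tree} $T(\pi)$ of a separable permutation is an ordered rooted
tree. The tree $T(\eps)$ has no nodes, and $T(\one)$ is a single leaf. A longer
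separable permutation $\pi$ has either $n\ge2$ blocks or $n\ge2$ skew blocks, but
not both. Call them $\pi_1,\dots,\pi_n$; they are again separable. The root of
$T(\pi)$ is labelled $\oplus$ or $\ominus$ accordingly, and its children carry
the subtrees $T(\pi_1),\dots,T(\pi_n)$ in this order. From left to right, the
leaves stand for the positions of $\pi$. A node is a \emph{follower} if it has a
sibling immediately to its left and the two carry identical subtrees. Every other
node, the root included, is a \emph{leader}.

For a set $S$ of leaves, let $\pi|_S$ be the permutation order-isomorphic to the
letters of $\pi$ in the positions $S$. We call $S$ an \emph{embedding} of
$\pi|_S$ into $\pi$. A node is \emph{omitted} by $S$ if its subtree contains no
leaf of $S$. It is \emph{maximal omitted} if, in addition, it has no omitted
parent. In particular, the root is maximal omitted when $S$ is empty.

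\begin{definition}
An embedding $S$ is \emph{normal} if all its maximal omitted leaves are leaders
and all its maximal omitted internal nodes are followers. Its \emph{sign} is
$\sgn(S)=(-1)^d$, where $d$ is the number of maximal omitted leaves. The normal
embeddings of $\sigma$ into $\pi$ form the set $N(\sigma,\pi)$.
\end{definition}

The following is the main theorem of~\cite{bjjs}.

\begin{theorem}\label{thm-main}
For all separable permutations $\sigma$ and $\pi$, empty or not,
\[
\mu(\sigma,\pi)=\sum_{S\in N(\sigma,\pi)}\sgn(S).
\]
\end{theorem}

For example, the normal embeddings into $2143$ are the sets of positions
$\{1,2,3,4\}$, $\{1,2,4\}$, $\{1,2\}$, $\{2,3,4\}$, $\{2,4\}$ and $\{2\}$. In
this order they give the six terms of~\eqref{eq-example}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Give each node $v$ of $T(\pi)$ the weight
\[
c(v)=\iv{v\text{ is a follower}}-\iv{v\text{ is a leaf}},
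\]
and let $w_\pi(S)$ be the product of the weights of the maximal omitted nodes
of~$S$. A leaf that is a leader has weight $-1$, an internal follower has weight
$1$, and all other nodes have weight $0$. So $w_\pi(S)$ is $\sgn(S)$ if $S$ is
normal and $0$ otherwise. We must therefore show that
\[
W(\pi)=\sum_S w_\pi(S)\,\pi|_S,
\]
summed over all sets of leaves, equals $M(\pi)$. We use induction on the length
of $\pi$, starting from $W(\eps)=\eps$ and $W(\one)=\one-\eps$.

Let $\pi$ have length at least $2$. Complementation, which reverses the order of
the values, is an automorphism of the poset and commutes with restriction to $S$.
On $T(\pi)$ it only exchanges the labels $\oplus$ and $\ominus$, so it preserves
the weights. We may thus assume that $\pi$ has blocks $\pi_1,\dots,\pi_n$ with
$n\ge2$. Let $v_1,\dots,v_n$ be the children of the root. In the notation of
Proposition~\ref{pro-product}, $v_j$ is a follower exactly when $\delta_j=1$.
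Writing $S_j$ for the part of $S$ in the subtree $T(\pi_j)$, we claim that
\begin{equation}\label{eq-weight}
w_\pi(S)=\prod_{j=1}^n\bigl(w_{\pi_j}(S_j)+\delta_j\iv{S_j=\emptyset}\bigr).
\end{equation}
If $S_j\ne\emptyset$, the $j$th factor is the product of the weights of the
maximal omitted nodes below $v_j$. If $S_j=\emptyset$, it is
$-\iv{v_j\text{ is a leaf}}+\delta_j$, which is the weight of $v_j$ in $T(\pi)$.
This proves~\eqref{eq-weight} for $S\ne\emptyset$. For $S=\emptyset$, the left
side is the weight of the root, which is $0$, and the right side is
$c(v_1)\cdots c(v_n)$. If $v_1$ is internal, then $c(v_1)=0$. If $v_1$ is a leaf,
then $v_2$ is a follower exactly when it is a leaf, so $c(v_2)=0$. The claim
follows.

Multiply~\eqref{eq-weight} by
$\pi|_S=\pi_1|_{S_1}\oplus\dots\oplus\pi_n|_{S_n}$ and sum over $S_1,\dots,S_n$.
The result is
\[
W(\pi)=\bigl(W(\pi_1)+\delta_1\eps\bigr)\cdots\bigl(W(\pi_n)+\delta_n\eps\bigr).
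\]
By induction and Proposition~\ref{pro-product}, this is $M(\pi)$.
\end{proof}

The two bounds of~\cite{bjjs} now follow by the arguments given there, which we
include for completeness.

\begin{corollary}
For separable $\sigma$ and $\pi$, the number of occurrences of $\sigma$ in $\pi$
is an upper bound for $|\mu(\sigma,\pi)|$. Moreover, $|\mu(\one,\pi)|\le1$.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm-main}. For the second, let
$\pi$ have length at least $2$. Start at the root, move to the leftmost internal
child for as long as there is one, and then move to the second child. This path
ends in a leaf, and all its nodes have weight $0$. Every normal embedding must
therefore contain that leaf, so $N(\one,\pi)$ has at most one element.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec-last}

The proof of Proposition~\ref{pro-product} uses only four facts about
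permutations. They factor uniquely into blocks, each has finitely many elements
below it, each contains its prefixes and suffixes, and~\eqref{eq-cut} holds.

The same facts hold for \emph{generalized subword order}, with letters as blocks
and concatenation as product. Here the alphabet is a poset $P$ with finite
principal order ideals, and $u\le w$ means that some subword of $w$ of the same
length as $u$ dominates $u$ letter by letter. The words below a single letter $a$
form the interval $[0,a]$ of the poset $P_0$ obtained by adding a least element
$0$ to $P$, where $0$ stands for the empty word. So if $w=w_1\cdots w_n$,
expanding the product formula gives
\[
\mu(u,w)=\sum_{\eta}\prod_{j=1}^n
\bigl(\mu_{P_0}(\eta_j,w_j)+\iv{\eta_j=0,\ j>1,\ w_j=w_{j-1}}\bigr).
\]
The sum is over the sequences $\eta\in P_0^n$ that satisfy $\eta_j\le w_j$ for
all $j$ and whose nonzero entries spell $u$. This is the theorem of McNamara and
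Sagan~\cite[Theorem~1.1]{msa}, obtained here without discrete Morse theory.

The count in Lemma~\ref{lem-cut} is the familiar fact that a path has one more
vertex than it has edges, so it computes an Euler characteristic. The M\"obius
function is a reduced Euler characteristic as well, but our argument says nothing
about the individual homology groups. This suggests the following question.

\begin{question}
Does Lemma~\ref{lem-cut} lift to an exact sequence that relates the homology of
the open interval $(\sigma,\alpha\oplus\beta)$ to the homology of intervals with
top elements $\alpha$ and~$\beta$?
\end{question}

\end{document}
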